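\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sm}{\setminus}

\title{Merging Pieces and Cutting Routes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $k$-route multiway cut problem, we are given a graph with edge costs and
$r$ terminals, and must delete edges of minimum total cost so that no two
terminals remain joined by $k$ edge-disjoint paths. For every fixed $k$, we give
a randomized $O(\log\log r)$-approximation algorithm, and a deterministic
constant-factor approximation algorithm for unit costs. Both respect the
threshold $k$ exactly. For general costs, the best previous factor was
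$O(\log r)$, and it required exceeding the threshold by a constant factor.
\end{abstract}

\maketitle

{\small {\sc Keywords}: Approximation algorithm, multiroute cut, multiway cut,
edge-connectivity.}

%=====================================================================
\section{Introduction}

All our graphs are finite and undirected; parallel edges are allowed and loops
are not. An instance of the \emph{$k$-route multiway cut problem} consists of a
graph with non-negative edge costs and a set of $r$ vertices, called
\emph{terminals}. The task is to delete a cheapest set of edges so that every
two terminals are joined by fewer than $k$ edge-disjoint paths. When every vertex
is a terminal, one speaks of the \emph{$k$-route all-pairs cut problem}.

For $k=1$ this is the multiway cut problem, which is APX-hard and has a simple
$2$-approximation algorithm~\cite{DJPSY}. The all-pairs problem asks for a
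heaviest spanning forest when $k=2$, and for a heaviest subgraph whose cycles are
edge-disjoint when $k=3$. For $k\geqslant 4$ and arbitrary costs, we know of no
published algorithm that meets the threshold $k$ and has even a polylogarithmic
approximation factor. We show that the factor $O(\log\log r)$ can be achieved for
every fixed $k$, and that a constant factor can be achieved for unit costs.

\subsection{Background and Related Work}

Multiroute cuts are the dual objects of flows that must use several disjoint
routes. Bruhn, \v{C}ern\'y, Hall, Kolman and Sgall~\cite{BCHKS} treated the case
of a single source and unit costs, and left open the design of subpolynomial
approximations for more general multiroute cut problems. Unit costs are a real
restriction here, because replacing an expensive edge by parallel copies changes
the connectivity.

For $k=2$, Chekuri and Khanna~\cite{CK} approximated the multiway problem within
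$O(\log n\log r)$, where $n$ is the number of vertices. Most later results are
stated for the more general multicut version, in which the pairs to be separated
are arbitrary. The factor for $k=2$ was lowered to $O(\log^2 r)$ by Barman and
Chawla~\cite{BC}, to $O(\log^{3/2}r)$ by Chuzhoy, Makarychev, Vijayaraghavan and
Zhou~\cite{CMVZ}, and to $O(\log r\log\log r)$ by Guruganesh, Sanit\`a and
Swamy~\cite{GSS}. With unit costs, the last two bounds hold for every fixed $k$.
With general costs, Kolman and Scheideler obtained the factor $O(\log^4 r)$ for
$k=3$~\cite{KS1}, and a polylogarithmic factor for fixed $k$ and a single
source~\cite{KS2}.

The work closest to ours is that of Guruganesh et al.~\cite{GSS} on the multiway
problem. For every $k$ and every fixed $\gamma>2$, they reduce all terminal
connectivities to at most $\gamma(k-1)$, rather than $k-1$. The cost is $O(1)$
times the optimum for unit costs, and $O(\log r)$ times the optimum in general.
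They also prove that the all-pairs problem is APX-hard for $k\geqslant 3$, and
deduce a constant-factor approximation for its case $k=3$ from the diamond
hitting set algorithm of Fiorini, Joret and Pietropaoli~\cite{FJP}.

The all-pairs problem amounts to destroying all immersions of $k$ parallel edges.
Constant-factor approximations are known for unweighted edge deletion when a
planar subcubic immersion is excluded~\cite{GPRTW}, and for weighted vertex
deletion when a planar minor is excluded~\cite{W}. These algorithms rely on the
remaining graph having bounded treewidth. That fails for our problem: for
$k\geqslant 4$, no edge has to be deleted from a cubic graph.

\subsection{Contribution and Key Ideas}

We first give a deterministic constant-factor approximation algorithm for unit
costs (Theorem~\ref{thm:unit}). We then give a randomized algorithm for general
costs whose output is always feasible and has expected cost $O(\log\log r)$ times
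the optimum (Theorem~\ref{thm:main}). In both results $k$ is fixed. The hidden
constants and the degree of the running time grow quickly with $k$, and we have
not tried to optimize them. We do not obtain a constant factor for general costs;
whether one exists remains open.

Both algorithms gather the terminals into \emph{pieces}, which are vertex sets
with few outgoing edges that can be handled by dynamic programming. The graph
outside the pieces is arbitrary. The first key idea is a counting argument: once
no small group of pieces can be merged cheaply, every solution must delete edges
in or around a constant fraction of the pieces. This is enough for unit costs.

The second key idea deals with the edges that an optimal solution deletes around
a piece. We cannot identify these edges, but we can enclose them. We send one
unit of flow from the piece to the other pieces, as evenly as possible. Each
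level of congestion determines a set without terminals that can be cut off, up to
boundedly many edges, at a known price. After cutting it off, we can replace
everything the optimal solution does inside it by one of boundedly many edge sets
that we are able to compute. The price of a cheap merge is chosen so that only
$O(\log\log r)$ levels matter, and this is the source of the approximation factor.

Several ingredients come from earlier work. Choosing a partial solution with
probability inversely proportional to its cost, and measuring progress by the
drop of the optimum, follows W{\l}odarczyk~\cite{W}. Classifying partial
solutions into finitely many types is standard for protrusions~\cite{BFLPST}.
Splitting a set into well-linked parts so that it can be uncrossed is used by
Korhonen~\cite{K} and by Bertram et al.~\cite{BHJK}. Truncated costs appear
in~\cite{CMVZ,GSS}, and our harmonic budget for merges is that of~\cite{GSS}. Our
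flows are a variant of lexicographically optimal flows~\cite{M}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:red} defines
pieces and the operations on them. Section~\ref{sec:unit} contains the counting
argument, the dynamic program and the algorithm for unit costs. General costs are
treated in Section~\ref{sec:weighted}.

%=====================================================================
\section{Preliminaries}
\label{sec:prelim}

Fix $k\geqslant 1$, and let
\[
K:=2k,\qquad L:=4^k,\qquad M:=2L+2k .
\]
Constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, may depend on $k$.
Logarithms are binary. We assume that $r\geqslant 4$ and, after deleting the
edges of cost zero and scaling, that the costs $c_e$ are positive integers.

Let $G=(V,E)$ be the graph. For $A\subseteq V$, we write $E(A)$ for the set of
edges with both ends in $A$, $\delta(A)$ for the set of edges with exactly one
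end in $A$, and $\bar E(A):=E(A)\cup\delta(A)$. The set of edges between disjoint
sets $A$ and $A'$ is $E(A,A')$. We let $d(A):=|\delta(A)|$, and
$d_X(A):=|\delta(A)\sm X|$ for $X\subseteq E$. Recall that
\begin{align}
d_X(A\cap S)+d_X(A\cup S)&\leqslant d_X(A)+d_X(S),\label{eq:sub}\\
d_X(A\sm S)+d_X(S\sm A)&\leqslant d_X(A)+d_X(S).\label{eq:posi}
\end{align}

Two vertices are \emph{$k$-connected} if they are joined by $k$ edge-disjoint
paths. A \emph{solution} is a set $X\subseteq E$ such that no two terminals are
$k$-connected in $G-X$. The least cost of a solution is $\OPT(G)$; it does not
increase when edges are deleted. A terminal is \emph{active} if it is
$k$-connected to another terminal. Turning the inactive terminals into ordinary
vertices does not change the set of solutions.

We use two classical results. First, by the theorem of Gomory and Hu~\cite{GH},
every graph has a tree on the same vertex set with the following property: for
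any two vertices, one of the tree edges on the path between them splits the tree
into the two sides of a minimum cut between them. Second, the case $k=1$ has a
polynomial-time $2$-approximation algorithm~\cite{DJPSY}.

Both of our algorithms begin by making the degrees of the terminals small. For
each terminal $t$ we add a new vertex $t'$, join it to $t$ by $k$ parallel
\emph{guard edges}, and let $t'$ be a terminal instead of $t$. Each guard edge
costs one more than all original edges together. A set of original edges is a
solution after this change if and only if it was one before, so the optimum is
unchanged. If a computed solution contains a guard edge, we return the set of all
original edges, which is cheaper. From now on, $G$ includes the guard edges.

%=====================================================================
\section{Reductions}
\label{sec:red}

We define two operations, splitting and merging. They act on vertex sets of a
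special form, and neither of them increases a certain potential.

\subsection{Splitting a thin set}

\emph{Thin} sets are defined inductively. A set $Q\subseteq V$ is thin if
$d(Q)\leqslant K$ and either $|Q|\leqslant 1$, or $Q$ has at most $M$ disjoint
thin subsets, its \emph{children}, that together contain all terminals of $Q$.
A thin set is always stored with its tree of descendants. After empty and
repeated sets are suppressed, this tree has at most $2|V|$ nodes. A thin set
remains thin when edges are deleted or terminals become ordinary vertices.

A set $Q$ is \emph{linked} if $G[Q]$ is connected and $Q$ has no partition
$(A,A')$ with $d(A)<d(Q)$ and $d(A')<d(Q)$. Let $\varphi(Q):=2^{d(Q)}-1$.

\begin{lemma}
\label{lem:split}
Every thin set $Q$ can be partitioned in polynomial time into linked thin sets
whose values of $\varphi$ sum to at most $\varphi(Q)$.
\end{lemma}

\begin{proof}
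Suppose that $A\subseteq Q$ satisfies
\begin{equation}
\label{eq:inherit}
d(A\cap S)\leqslant d(S)\qquad\text{for all } S\subseteq Q .
\end{equation}
Then $A$ is thin, as we see by intersecting all sets in the tree of $Q$ with $A$.

If $G[Q]$ is disconnected, we split $Q$ into the vertex sets of its components.
They satisfy~\eqref{eq:inherit}. Their values of $d$ sum to $d(Q)$, so their
values of $\varphi$ sum to at most $\varphi(Q)$.

If $G[Q]$ is connected but $Q$ is not linked, we choose a partition $(A,A')$ with
$d(A),d(A')<d(Q)$ that minimizes $|E(A,A')|$. It can be found by enumeration,
because it is determined by $E(A,A')$, a set of fewer than $K$ edges. We have
$\varphi(A)+\varphi(A')\leqslant\varphi(Q)$.

Let $S\subseteq Q$ and suppose that $d(A\cup S)<d(A)$. The set $A\cup S$ has at
least as many edges to $V\sm Q$ as $A$ does, so
$|E(A\cup S,A'\sm S)|<|E(A,A')|$. This also gives $d(A'\sm S)<d(A')$, and the
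partition $(A\cup S,A'\sm S)$ contradicts our choice. Hence
$d(A\cup S)\geqslant d(A)$, and~\eqref{eq:inherit} follows from~\eqref{eq:sub}.
By symmetry it holds for $A'$ too. In both cases we continue recursively with
the parts.
\end{proof}

Linked sets are useful because a cut never needs to pass through them.

\begin{lemma}
\label{lem:uncross}
Let $Q$ be linked and let $X\cap\bar E(Q)=\varnothing$. Then every
$S\subseteq V$ satisfies $d_X(S\cup Q)\leqslant d_X(S)$ or
$d_X(S\sm Q)\leqslant d_X(S)$.
\end{lemma}

\begin{proof}
The functions $d$ and $d_X$ agree on subsets of $Q$. If $d(Q\cap S)\geqslant
d(Q)$, apply~\eqref{eq:sub}. Otherwise $d(Q\sm S)\geqslant d(Q)$, and we
apply~\eqref{eq:posi}.
\end{proof}

\subsection{Merging pieces}

The algorithms maintain a family of disjoint thin sets that covers the terminals.
Its members are the \emph{pieces}. Initially, each terminal is a piece by itself.
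To \emph{clean} the family, we turn the inactive terminals into ordinary
vertices, split each piece using Lemma~\ref{lem:split}, and discard the parts
that contain no terminal. We clean at the start and after every change. Thus we
may assume that \emph{every piece is linked and contains an active terminal}.

Let $N$ be the number of pieces, and let the \emph{potential} $\Psi$ be the sum
of $\varphi(Q)$ over all pieces $Q$. Initially $\Psi\leqslant 2^kr$. Neither
cleaning nor deleting edges increases $\Psi$.

A vertex is \emph{free} if it lies in no piece. A \emph{cluster} is a union of at
most $M$ pieces and any number of free vertices. A cluster $S$ is
\emph{compressed} by a set $D$ of edges if $j=d_D(S)$ satisfies
\begin{equation}
\label{eq:compress}
j\leqslant K\qquad\text{and}\qquad
2^j-1<\sum_{\text{pieces }Q\subseteq S}\varphi(Q).
\end{equation}
In that case we can delete $D$ and replace the pieces contained in $S$ by $S$
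itself, which is then thin. This decreases $\Psi$ by at least $1$.

We look for such pairs $(S,D)$ as follows. Given $\lambda>0$, define the
\emph{capacity} of an edge $e$ as
\[
u_e:=\min\{1,\,c_e/\lambda\}.
\]
For each non-empty group of at most $M$ pieces, a minimum cut computation finds
a cluster $S$ that contains exactly these pieces and minimizes $u(\delta(S))$.
Suppose that $j=\lfloor u(\delta(S))\rfloor$ satisfies~\eqref{eq:compress}. Then
$S$ is compressed by $D:=\{e\in\delta(S): c_e<\lambda\}$, and
\begin{equation}
\label{eq:mergecost}
c(D)<(K+1)\lambda .
\end{equation}
The resulting operation is a \emph{$\lambda$-merge}. If no group gives a
$\lambda$-merge, the family is \emph{$\lambda$-stable}. By definition, a
$\lambda$-stable family has the following property.

\begin{itemize}
\item[(S)] If a cluster $R$ is compressed by a set $X$ of edges, then every
cluster $S$ that contains the same pieces as $R$ satisfies
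$u(\delta(S))\geqslant d_X(R)+1$.
\end{itemize}

%=====================================================================
\section{A constant-factor approximation algorithm for unit costs}
\label{sec:unit}

The lemmas of this section hold for arbitrary costs and are used again in
Section~\ref{sec:weighted}. Unit costs are assumed only in
Section~\ref{sec:unitalg}.

\subsection{Compressed clusters in stable families}

A solution $X$ \emph{touches} a piece $Q$ if $X\cap\bar E(Q)\neq\varnothing$. Let
$\varepsilon:=1/(64KL)$.

\begin{lemma}
\label{lem:count}
Let the family of pieces be $\lambda$-stable, and let $X$ be a solution that
touches fewer than $\varepsilon N$ pieces. Then there are at least $N/(32L)$
clusters $R$, no two of which share a free vertex, such that
\begin{enumerate}[(i)]
\item $R$ is compressed by $X$ and contains no piece touched by $X$;
\item some free vertex of $R$ is incident to an edge of $X$.
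\end{enumerate}
\end{lemma}

\begin{proof}
For each untouched piece $Q$, choose a terminal $s\in Q$ and another terminal $t$
that is $k$-connected to $s$ in $G$. The \emph{keys} of $Q$ are those of $s,t$
that lie in $Q$. If a set $S$ contains exactly one key of $Q$, then $S\cap Q$
separates $s$ from $t$, and hence
\begin{equation}
\label{eq:key}
d(S\cap Q)\geqslant k .
\end{equation}
Also $d(Q)\geqslant1$, for otherwise $s$ and $t$ would still be $k$-connected in
$G-X$. The total number $\kappa$ of keys is at least $N/2$.

\begin{claim}
\label{cl:tree}
There are at least $\kappa/(8L)$ disjoint sets $S\subseteq V$, each of which
satisfies one of the following:
\begin{enumerate}[(a)]
\item $S$ contains exactly one key, and $d_X(S)\leqslant k-1$;
\item $S$ contains exactly $2L$ keys, and $d_X(S)\leqslant 2k-2$.
\end{enumerate}
\end{claim}

\begin{proof}
Take a Gomory--Hu tree of $G-X$, with all capacities equal to $1$. Contract the
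tree edges whose cuts have at least $k$ edges, and choose a root. Since $X$ is a
solution, each node holds at most one terminal. For a node $\nu$, let $V_\nu$ be
the set of vertices held by $\nu$ and its descendants. Then
$d_X(V_\nu)\leqslant k-1$.

The nodes $\nu$ for which $V_\nu$ contains a key form a rooted subtree
$\mathcal T$. Let $\ell$ be the number of nodes of $\mathcal T$ with no child in
$\mathcal T$. Their sets $V_\nu$ are disjoint and satisfy~(a), so we may assume
that $\ell<\kappa/(8L)$.

Fewer than $\ell$ nodes have two or more children in $\mathcal T$. Hence the
nodes with exactly one child in $\mathcal T$ form at most $2\ell$ descending
paths, and they hold at least $\kappa-2\ell$ keys. Cut these paths into disjoint
subpaths that hold exactly $2L$ keys each, leaving fewer than $2L$ keys unused on
each path. The number of subpaths is at least
\[
\frac{\kappa-2\ell}{2L}-2\ell\;\geqslant\;\frac{\kappa}{2L}-3\ell
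\;\geqslant\;\frac{\kappa}{8L}.
\]
For each subpath, let $\nu$ be its top node and let $\nu'$ be the child in
$\mathcal T$ of its bottom node. The sets $V_\nu\sm V_{\nu'}$ are disjoint and
satisfy~(b).
\end{proof}

Discard each set of Claim~\ref{cl:tree} that contains an end of an edge leaving a
touched piece. At least $N/(16L)-2K\varepsilon N=N/(32L)$ sets remain. From each
remaining set $S$, remove all vertices of touched pieces. This changes neither
its keys nor its free vertices. It does not increase $d_X(S)$, because no edge
joins a removed vertex to the rest of $S$.

Say that $S$ \emph{divides} a piece if it meets the piece without containing it.
Untouched pieces are connected in $G-X$, so $S$ divides at most $2k-2$ pieces.
Every piece contained in $S$ has a key in $S$. Thus $S$ meets at most $M$ pieces.

In case~(a), let $Q$ be the piece whose key lies in $S$. By~\eqref{eq:sub}
and~\eqref{eq:key},
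\[
d_X(S\cup Q)\leqslant (k-1)+d(Q)-k<d(Q)\leqslant K .
\]
Starting from $S\cup Q$, add or remove each divided piece as allowed by
Lemma~\ref{lem:uncross}. We obtain a cluster $R\supseteq Q$ with $d_X(R)<d(Q)$,
which is therefore compressed by $X$.

In case~(b), the set $S$ meets at least $L$ pieces, so it contains at least
$L-(2k-2)\geqslant 2^{2k-2}$ pieces. Each of them has $\varphi\geqslant1$.
Lemma~\ref{lem:uncross} turns $S$ into a cluster $R$ that contains these pieces
and has $d_X(R)\leqslant 2k-2$. Again $R$ is compressed by $X$.

In both cases $R$ satisfies~(i) and has the same free vertices as $S$. Finally,
(S) gives $u(\delta(R))\geqslant d_X(R)+1$, so $\delta(R)$ contains an edge of
$X$. The end of this edge in $R$ is free by~(i), which proves~(ii).
\end{proof}

\subsection{Partial solutions in a piece}

Let $F\subseteq E$ and $\alpha\geqslant1$. A family $\mathcal Z$ of subsets of
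$F$ \emph{$\alpha$-represents} $F$ if, for every solution $X$, there is
$Z\in\mathcal Z$ such that
\[
(X\sm F)\cup Z\text{ is a solution}\qquad\text{and}\qquad
c(Z)\leqslant\alpha\,c(X\cap F).
\]
Suppose that $\mathcal Z_1$ and $\mathcal Z_2$ $\alpha$-represent disjoint sets
$F_1$ and $F_2$. Performing the two replacements in turn shows that the sets
$Z_1\cup Z_2$ with $Z_i\in\mathcal Z_i$ $\alpha$-represent $F_1\cup F_2$. Note
that $\alpha$ does not grow.

Let $\partial F$ be the set of vertices incident both to an edge of $F$ and to an
edge of $E\sm F$.

\begin{lemma}
\label{lem:portals}
Let $p$ be a constant. Let $P$ be a set of at most $p$ vertices that contains
$\partial F$ and every terminal incident to $F$. Then a family of at most
$(k+1)^{2^p}$ sets that $2^p$-represents $F$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $\sigma\subseteq P$ and $Z\subseteq F$, let $\mu(\sigma,Z)$ be the minimum of
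$|(\delta(A)\cap F)\sm Z|$ over all $A\subseteq V$ with $A\cap P=\sigma$. For
$0\leqslant j<k$, let $Z_{\sigma,j}$ be a cheapest set $Z\subseteq F$ with
$\mu(\sigma,Z)\leqslant j$. To compute it, try every set $F'$ of at most $j$
edges and find a cheapest cut between $\sigma$ and $P\sm\sigma$ in $(V,F\sm F')$.
Our family consists of all unions that use at most one set $Z_{\sigma,j}$ for
each $\sigma$.

Given a solution $X$, put $j(\sigma):=\mu(\sigma,X\cap F)$. Let $Z$ be the union
of the sets $Z_{\sigma,j(\sigma)}$ with $j(\sigma)<k$. Each of them costs at most
$c(X\cap F)$, so $c(Z)\leqslant2^pc(X\cap F)$.

Any two terminals are separated by a set $S$ with $d_X(S)<k$. For
$\sigma:=S\cap P$ we have $j(\sigma)\leqslant|(\delta(S)\cap F)\sm X|<k$, and so
$\mu(\sigma,Z)\leqslant j(\sigma)$. Let $A$ attain $\mu(\sigma,Z)$. Let $S'$
agree with $A$ on the vertices incident to $F$, and with $S$ elsewhere. Since $A$
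and $S$ agree on $P$, the set $S'$ agrees with $S$ on all terminals and on all
ends of edges outside $F$. It therefore separates the same two terminals, and
$d_{(X\sm F)\cup Z}(S')\leqslant d_X(S)<k$.
\end{proof}

\begin{lemma}
\label{lem:prune}
There is a constant $\beta$ with the following property. If
$|\partial F|\leqslant K$ and $\mathcal Z$ $\alpha$-represents $F$, then a
subfamily of at most $\beta$ sets that $\alpha$-represents $F$ can be computed in
time polynomial in $|\mathcal Z|$ and the size of the instance.
\end{lemma}

\begin{proof}
Call a terminal \emph{inner} if it is incident to $F$ and is not in $\partial F$.
Let $I$ and $J$ be disjoint sets of inner terminals, each of size at most $1$.
For $Z\subseteq F$ and $\sigma\subseteq\partial F$, let $\mu^Z_{I,J}(\sigma)$ be
the smaller of $k$ and
\[
\min\bigl\{|(\delta(A)\cap F)\sm Z| \;:\;
A\cap\partial F=\sigma,\ I\subseteq A,\ J\cap A=\varnothing\bigr\}.
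\]
The \emph{type} of $Z$ is the set of all triples $(|I|,|J|,\mu^Z_{I,J})$. It can
be computed with minimum cuts, and the number of possible types is bounded by a
constant $\beta$. We keep a cheapest member of $\mathcal Z$ of each type. It
suffices to show that if $Z$ and $Z'$ have the same type, $W\subseteq E\sm F$,
and $W\cup Z'$ is a solution, then $W\cup Z$ is a solution.

Let $s$ and $t$ be distinct terminals. Put $I:=\{s\}$ if $s$ is inner, and
$I:=\varnothing$ otherwise. Define $J$ from $t$ in the same way. Let
$\omega(\sigma)$ be the minimum of $|\delta(A)\sm(F\cup W)|$ over all sets $A$
with $A\cap\partial F=\sigma$ that contain $\{s\}\sm I$ and avoid $\{t\}\sm J$;
it is $\infty$ if there is no such set. The edge sets $F$ and $E\sm F$ meet only
in $\partial F$. By Menger's theorem, $s$ and $t$ are thus $k$-connected in
$G-(W\cup Z)$ if and only if
\[
\mu^Z_{I,J}(\sigma)+\omega(\sigma)\geqslant k
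\qquad\text{for all }\sigma\subseteq\partial F .
\]
Choose $I',J'$ with $|I'|=|I|$, $|J'|=|J|$ and $\mu^{Z'}_{I',J'}=\mu^Z_{I,J}$.
Replace the inner terminals among $s,t$ by the corresponding members of $I'$ and
$J'$. This gives two distinct terminals with the same function $\omega$. They are
not $k$-connected in $G-(W\cup Z')$, so the displayed condition fails.
\end{proof}

Let $\alpha_0:=2^{(M+1)K}$.

\begin{lemma}
\label{lem:piece}
For every thin set $Q$, a family of at most $\beta$ sets that
$\alpha_0$-represents $E(Q)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We process the tree of $Q$ from the leaves upwards. If $|Q|\leqslant1$, we take
$\{\varnothing\}$. Otherwise, let $Q_1,Q_2,\dots$ be the children of $Q$, and let
$F:=E(Q)\sm\bigcup_iE(Q_i)$. Let $P$ consist of the ends in $Q$ of the edges of
$\delta(Q)$ and, for each $i$, the ends in $Q_i$ of the edges of $\delta(Q_i)$.
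Then $|P|\leqslant(M+1)K$, and $P$ contains $\partial F$ and all terminals
incident to $F$. Lemma~\ref{lem:portals} gives a family that
$\alpha_0$-represents $F$. Taking unions with the families of the children, we
obtain a family of constant size that $\alpha_0$-represents $E(Q)$. Since
$|\partial E(Q)|\leqslant K$, Lemma~\ref{lem:prune} reduces it to at most $\beta$
sets.
\end{proof}

\subsection{The algorithm}
\label{sec:unitalg}

Assume that all original edges have cost $1$. A piece is \emph{trivial} if it
consists of a single terminal $t'$. The procedure is given in
Algorithm~\ref{alg:unit}. Observe that a $1$-merge deletes no edge.

\begin{algorithm}[ht]
\caption{\label{alg:unit}A constant-factor approximation for unit costs.}
\begin{itemize}
\item Initialize and clean the family of pieces.
\item While a $1$-merge exists, perform it and clean.
\item Output the union of the following sets:
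\begin{itemize}
\item $\delta(Q)$, for each non-trivial piece $Q$;
\item for each non-trivial piece $Q$, a cheapest set $Z$ in the family of
Lemma~\ref{lem:piece} such that no two terminals are $k$-connected in $G[Q]-Z$;
\item a $2$-approximate multiway cut, in the original graph, for the set $T_0$ of
vertices $t$ such that $\{t'\}$ is a trivial piece.
\end{itemize}
\end{itemize}
\end{algorithm}

\begin{theorem}
\label{thm:unit}
For every fixed $k$, Algorithm~\ref{alg:unit} is a deterministic polynomial-time
$O(1)$-approximation for the $k$-route multiway cut problem with unit costs.
\end{theorem}

\begin{proof}
There are at most $2^kr$ merges, so the running time is polynomial. Consider the
final, $1$-stable family, and let $X$ be an optimal solution. Either $X$ touches
at least $\varepsilon N$ pieces, or by Lemma~\ref{lem:count} at least $N/(32L)$
free vertices are incident to $X$. In both cases $N=O(|X|)=O(\OPT(G))$.

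No guard edge leaves a non-trivial piece $Q$. Indeed, if $t'\in Q$, then $t\in Q$
because $G[Q]$ is connected. If $t\in Q$ and $t'\notin Q$, then $t'$ is free or
forms a trivial piece. The cluster $Q\cup\{t'\}$ has $d(Q)-k$ outgoing edges, so
it is compressed by $\varnothing$, contrary to~(S). Hence the sets $\delta(Q)$
cost at most $KN$ in total.

By Lemma~\ref{lem:piece}, the set $Z$ exists for each non-trivial piece $Q$ and
costs at most $\alpha_0\,c(X\cap E(Q))$. These sets cost at most
$\alpha_0\OPT(G)$ in total.

As observed in~\cite{GSS}, we can extend $X$ to a multiway cut for $T_0$ by
repeatedly separating two vertices of $T_0$ that are still connected. This takes
at most $N$ steps, each of which deletes fewer than $k$ edges. The last set of
the output thus costs at most $2(\OPT(G)+kN)$.

The total cost is $O(\OPT(G))$. The output disconnects any two terminals in
different pieces, and leaves no two $k$-connected terminals in the same piece, so
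it is a solution.
\end{proof}

%=====================================================================
\section{An $O(\log\log r)$-approximation algorithm}
\label{sec:weighted}

We now allow arbitrary costs. The algorithm is stated in Section~\ref{sec:alg}.
One of its steps uses the flows of Section~\ref{sec:flows} and is specified in
Section~\ref{sec:encl}. The analysis follows in Section~\ref{sec:analysis}.

We need the constants
\[
y:=(M+1)K,\qquad g:=\lceil\log(4My)\rceil,\qquad h:=K+(y+1)g,
\]
and one parameter that depends on the initial number $r$ of terminals:
\[
m:=h+K+\bigl\lceil\log(2^{10}LM\log r)\bigr\rceil=O(\log\log r).
\]

\subsection{The algorithm}
\label{sec:alg}

Algorithm~\ref{alg:main} takes an estimate $B$ of the optimum. It performs cheap
merges as long as it can. When the family is stable, it deletes a random set of
edges from a list $\mathcal D$ of \emph{moves}. Each piece $Q$ contributes the
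non-empty sets among the following:
\begin{itemize}
\item the sets $\{e\}$ with $e\in\delta(Q)$;
\item the members of the family given for $Q$ by Lemma~\ref{lem:piece};
\item if $d(Q)\geqslant1$, the $O(m)$ \emph{enclosing moves} of $Q$, defined in
Section~\ref{sec:encl}.
\end{itemize}
A set that is contributed several times is listed several times. Thus
$|\mathcal D|=O(mN)$.

\begin{algorithm}[ht]
\caption{\label{alg:main}An $O(\log\log r)$-approximation, given an estimate $B$.}
\begin{itemize}
\item Initialize and clean the family of pieces.
\item While there is a terminal:
\begin{itemize}
\item Let $\lambda:=B/((\Psi+1)\log r)$.
\item If a $\lambda$-merge exists, perform it.
\item Otherwise, compute $\mathcal D$, choose $D\in\mathcal D$ with probability
proportional to $1/c(D)$, and delete $D$ from $G$.
\item Clean the family of pieces.
\end{itemize}
\item Output the set of all deleted edges.
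\end{itemize}
\end{algorithm}

Until the proof of Theorem~\ref{thm:main}, we consider one iteration in which the
family is $\lambda$-stable. We write $G$ for the current graph, $n$ for its
number of vertices, and $X$ for an optimal solution of $G$. The \emph{yield} of a
move $D$ is
\[
\rho(D):=\frac{\OPT(G)-\OPT(G-D)}{c(D)}\;\geqslant\;0 .
\]
Our goal is to show that the yields of all moves sum to $\Omega(N)$.

\subsection{Balanced flows}
\label{sec:flows}

Let $Q$ be a piece with $d(Q)\geqslant1$. The cluster $Q$ is compressed by
$\delta(Q)$, so (S) implies that some path joins $Q$ to another piece. Contract
$Q$ to a source $q$ and all other pieces to a single sink $z$, discarding loops.
The remaining vertices of this network are the free vertices.

For each edge $e$, define thresholds
\[
b_i(e):=\min\Bigl\{\frac{c_e}{2^i\lambda},\ 2^{-\min\{i,h\}}\Bigr\}
\quad(0\leqslant i\leqslant m),\qquad b_{m+1}(e):=0 .
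\]
They are non-increasing in $i$, and $b_i(e)=2^{-i}u_e$ for $i\leqslant h$. Let
$f$ be a flow of value $1$ from $q$ to $z$, with no capacity constraints, that
minimizes
\begin{equation}
\label{eq:objective}
\sum_e\ \sum_{i=0}^{m+1}n^{-i}\max\{0,\ |f(e)|-b_i(e)\}.
\end{equation}
Here $|f(e)|$ is the amount that $e$ carries, in whichever direction. Finding $f$
is a linear program of polynomial size. Because of the terms with $i=m+1$, the
flow is acyclic, so it is a sum of paths from $q$ to $z$.

An edge $e$, traversed from $v$ to $w$, is \emph{$i$-slack} if the net flow on
$e$ from $v$ to $w$ is less than $b_i(e)$. This net flow may be negative. Let
$A_i$ be the set of vertices of the network from which $z$ cannot be reached
along $i$-slack edges.

\begin{lemma}
\label{lem:flow}
The following hold for $K\leqslant i\leqslant m$.
\begin{enumerate}[(i)]
\item If an edge $e$ carries more than $b_i(e)$ out of a vertex $v$, then
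$v\in A_i$.
\item Every edge $e\in\delta(A_i)$ carries at least $b_i(e)$ out of $A_i$.
\item We have $q\in A_i$ and $\sum_{e\in\delta(A_i)}b_i(e)\leqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $P_1$ be a path from $v$ to $z$ that starts with $e$ and follows the
direction of the flow. Decreasing the flow along $P_1$
lowers~\eqref{eq:objective} at rate at least $n^{-i}$. Suppose that there is also
a path $P_2$ of $i$-slack edges from $v$ to $z$. A small increase of the flow
along $P_2$ can raise only terms of index greater than $i$. It therefore
raises~\eqref{eq:objective} at rate at most
\[
(n-1)\sum_{j=i+1}^{m+1}n^{-j}<n^{-i}.
\]
Directional derivatives of a convex function are subadditive, so the two changes
together lower~\eqref{eq:objective}. They also preserve the flow constraints,
which contradicts the choice of $f$.

For (ii), an edge traversed from $A_i$ to its complement cannot be $i$-slack.

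For (iii), at most $K$ edges are incident to $q$, and each has
$b_i(e)\leqslant2^{-K}<1/K$. One of them carries more than $b_i(e)$ out of $q$,
so $q\in A_i$ by~(i). As $z\notin A_i$, the net flow out of $A_i$ is $1$, and the
inequality follows from~(ii).
\end{proof}

\subsection{The enclosing moves}
\label{sec:encl}

We keep the notation of Section~\ref{sec:flows}. For $K\leqslant i\leqslant m$,
let $U_i:=A_i\sm\{q\}$. This is a set of free vertices, so it contains no
terminal. Let
\[
D_i:=\Bigl\{e\in\delta(A_i)\;:\;b_i(e)=\frac{c_e}{2^i\lambda}\Bigr\}.
\]
By Lemma~\ref{lem:flow}(iii), we have $c(D_i)\leqslant2^i\lambda$. Every other
edge of $\delta(A_i)$ has $b_i(e)\geqslant2^{-h}$, so there are at most $2^h$
such edges. Counting also the edges to $Q$, at most $2^h+K$ edges leave $U_i$ in
$G-D_i$.

Apply Lemma~\ref{lem:portals} in $G-D_i$ to $F_i:=\bar E(U_i)\sm D_i$, taking for
$P$ the neighbors of $U_i$ in that graph. We obtain a family $\mathcal Z_i$ of
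constant size that $\alpha_1$-represents $F_i$ in $G-D_i$, where
$\alpha_1:=2^{2^h+K}$. The \emph{enclosing moves} of $Q$ at level $i$ are the
non-empty sets $D_i\cup Z$ with $Z\in\mathcal Z_i$.

Their yield depends on how much $X$ spends on $U_i$, compared with the price of
cutting $U_i$ off. Let
\[
x_i(Q):=\frac{c(X\cap\bar E(U_i))}{2^i\lambda}.
\]

\begin{lemma}
\label{lem:yield}
If $x_i(Q)>0$, then some enclosing move of $Q$ at level $i$ has yield at least
$\min\{1,x_i(Q)\}/(1+\alpha_1)$.
\end{lemma}

\begin{proof}
Let $a:=c(X\cap\bar E(U_i))>0$. The set $X\sm D_i$ is a solution of $G-D_i$.
Hence there is $Z\in\mathcal Z_i$ with $c(Z)\leqslant\alpha_1a$ such that
$X\sm(D_i\cup F_i)$ is a solution of $G-(D_i\cup Z)$. Deleting $D_i\cup Z$
therefore lowers the optimum by at least $a$. In particular, this set is not
empty. Its yield is at least
\[
\frac{a}{2^i\lambda+\alpha_1a}=\frac{x_i(Q)}{1+\alpha_1x_i(Q)}
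\geqslant\frac{\min\{1,x_i(Q)\}}{1+\alpha_1}.\qedhere
\]
\end{proof}

\subsection{Analysis of the algorithm}
\label{sec:analysis}

The algorithm does not know the clusters of Lemma~\ref{lem:count}. The next lemma
shows that each of them, unless it is very expensive, is detected by the flow of
a single piece.

\begin{lemma}
\label{lem:catch}
Let $R$ be a cluster that is compressed by $X$ and contains no piece touched by
$X$. Suppose that $c(X\cap\delta(R))\leqslant2^{m-h}\lambda/(8M)$. Then $R$
contains a piece $Q$, adjacent to a free vertex of $R$, such that
\[
\sum_{i=K}^{m}x_i(Q)\geqslant\frac{2^{-h}}{16M}.
\]
\end{lemma}

\begin{proof}
Let $R^\circ$ be the set of free vertices of $R$, and let $X_R:=X\cap\delta(R)$.
Since the pieces of $R$ are untouched, $X_R\subseteq\delta(R^\circ)$. Put
$Y:=\delta(R^\circ)\sm X_R$. At most $MK$ edges of $Y$ go to pieces of $R$, and
at most $d_X(R)\leqslant K$ of them leave $R$. Thus $|Y|\leqslant y$.

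\begin{claim}
\label{cl:piece}
Some piece $Q\subseteq R$ satisfies, for every $A\subseteq R^\circ$,
\begin{equation}
\label{eq:wide}
u\bigl(E(Q\cup A,\,R^\circ\sm A)\bigr)+u\bigl(X_R\cap\bar E(A)\bigr)
\geqslant\frac1M .
\end{equation}
\end{claim}

\begin{proof}
Suppose that each piece $Q\subseteq R$ has a set $A_Q$ that
violates~\eqref{eq:wide}. Let $S$ be the union of all the sets $Q\cup A_Q$. It is
a cluster with the same pieces as $R$. An edge of $\delta(S)$ either belongs to
$\delta(R)\sm X$, or is counted on the left side of~\eqref{eq:wide} for some pair
$(Q,A_Q)$. There are at most $M$ such pairs, so $u(\delta(S))<d_X(R)+1$. This
contradicts~(S).
\end{proof}

Let $Q$ be as in Claim~\ref{cl:piece}. Taking $A=\varnothing$ shows that $Q$ is
adjacent to $R^\circ$. Consider the flow $f$ and the sets $U_i$ of $Q$. Since
$|Y|\leqslant y$, we can choose $i\in\{K,K+g,\dots,K+yg\}$ such that
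\begin{equation}
\label{eq:gap}
\text{no edge }e\in Y\text{ satisfies }b_{i+g}(e)<|f(e)|\leqslant b_i(e).
\end{equation}
Note that $i+g\leqslant h$. Apply~\eqref{eq:wide} to $A:=R^\circ\cap U_i$, and
let $W:=R^\circ\sm U_i$.

If $u(X_R\cap\bar E(A))\geqslant1/(2M)$, then
$c(X\cap\bar E(U_i))\geqslant\lambda/(2M)$. Hence $x_i(Q)\geqslant2^{-h}/(2M)$,
and we are done.

Otherwise, the edges between $Q\cup A$ and $W$ have total capacity at least
$1/(2M)$. They belong to $\delta(A_i)$, so by Lemma~\ref{lem:flow}(ii) they carry
at least $2^{-i}/(2M)$ into $W$. All vertices of $W$ are free, so at least as
much flow leaves $W$.

Consider an edge $e$ that carries positive flow out of $W$. By
Lemma~\ref{lem:flow}(i), we have $|f(e)|\leqslant b_i(e)$. By
Lemma~\ref{lem:flow}(ii), its other end is not in $A$. Hence
$e\in\delta(R^\circ)=Y\cup X_R$. By~\eqref{eq:gap}, the edges of this kind that
lie in $Y$ carry at most $y\,2^{-i-g}\leqslant2^{-i}/(4M)$ in total. Those that
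lie in $X_R$ therefore form a set $X'$ with
\[
\sum_{e\in X'}|f(e)|\geqslant\frac{2^{-i}}{4M}\geqslant\frac{2^{-h}}{4M}.
\]
The edges of $X'$ with $|f(e)|\leqslant b_m(e)$ contribute at most
$c(X_R)/(2^m\lambda)\leqslant2^{-h}/(8M)$ to this sum. For every other edge
$e\in X'$, there is an index $j$ with $i<j\leqslant m$ and
\[
b_j(e)<|f(e)|\leqslant b_{j-1}(e)\leqslant\frac{2c_e}{2^j\lambda}.
\]
By Lemma~\ref{lem:flow}(i), the end of $e$ in $W$ lies in $U_j$, so $e$ is
counted in $x_j(Q)$. Summing over these edges gives
$2\sum_jx_j(Q)\geqslant2^{-h}/(8M)$.
\end{proof}

\begin{lemma}
\label{lem:total}
If $B\geqslant\OPT(G)$, then $\sum_{D\in\mathcal D}\rho(D)=\Omega(N)$.
\end{lemma}

\begin{proof}
Let $Q$ be a piece touched by $X$. If $X$ contains an edge $e\in\delta(Q)$, then
the move $\{e\}$ has yield at least $1$. Otherwise $X\cap E(Q)\neq\varnothing$.
The family of Lemma~\ref{lem:piece} then contains a set $Z$ of cost at most
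$\alpha_0\,c(X\cap E(Q))$ whose deletion lowers the optimum by at least
$c(X\cap E(Q))$. This set is a move of yield at least $1/\alpha_0$. We are thus
done if $X$ touches at least $\varepsilon N$ pieces.

In the remaining case, consider the clusters of Lemma~\ref{lem:count}. Each edge
of $X\cap\delta(R)$ has an end among the free vertices of $R$, so the numbers
$c(X\cap\delta(R))$ sum to at most $2B$. At least half of the clusters, and hence
at least $N/(64L)$ of them, therefore satisfy
\[
c(X\cap\delta(R))\leqslant\frac{128LB}{N}
\leqslant2^{K+7}L\lambda\log r\leqslant\frac{2^{m-h}\lambda}{8M}.
\]
Here we used $B=(\Psi+1)\lambda\log r$, the bound $\Psi+1\leqslant2^KN$, and the
definition of $m$.

Lemma~\ref{lem:catch} provides a piece for each of these clusters. A piece is
provided at most $K$ times, since it has at most $K$ neighbors and the clusters
share no free vertex. We obtain at least $N/(64KL)$ distinct pieces. By
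Lemma~\ref{lem:yield}, the enclosing moves of each of them have total yield at
least
\[
\frac1{1+\alpha_1}\sum_{i=K}^m\min\{1,x_i(Q)\}
\geqslant\frac1{1+\alpha_1}\min\Bigl\{1,\sum_{i=K}^mx_i(Q)\Bigr\}
\geqslant\frac{2^{-h}}{16M(1+\alpha_1)},
\]
which is a positive constant.
\end{proof}

\begin{theorem}
\label{thm:main}
For every fixed $k$, there is a randomized polynomial-time algorithm for the
$k$-route multiway cut problem that always outputs a solution, and whose expected
cost is $O(\log\log r)$ times the optimum.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} for every power of two $B$ with
$1\leqslant B\leqslant2c(E)$, and return the cheapest output. The list
$\mathcal D$ is never empty when it is needed. Indeed, a piece $Q$ with
$d(Q)\geqslant1$ contributes the edges of $\delta(Q)$, and a piece with $d(Q)=0$
is touched by every solution, so it contributes a move as in the proof of
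Lemma~\ref{lem:total}. Each run performs at most $2^kr$ merges and at most $|E|$
random moves, and so takes polynomial time. When it stops, every initial terminal
has become inactive, so the output is a solution.

Let $\OPT$ be the optimum of the input. If $\OPT=0$, nothing is deleted.
Otherwise, consider the run with $\OPT\leqslant B<2\,\OPT$.

The potential never increases, and every merge decreases it. Hence the merges
take place at distinct values of $\Psi$. By~\eqref{eq:mergecost}, their total
cost is at most
\[
\frac{(K+1)B}{\log r}\sum_{\psi=1}^{2^kr}\frac1{\psi+1}=O(\OPT).
\]

Now condition on everything that happens before a random move $D$, and let
$\Lambda:=\sum_{D'\in\mathcal D}1/c(D')$. The current graph $G$ satisfies
$\OPT(G)\leqslant B$. By Lemma~\ref{lem:total},
\[
\mathbb E[c(D)]=\frac{|\mathcal D|}{\Lambda}=\frac{O(mN)}{\Lambda},
\qquad
\mathbb E[\OPT(G)-\OPT(G-D)]=\frac1\Lambda\sum_{D'\in\mathcal D}\rho(D')
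=\frac{\Omega(N)}{\Lambda}.
\]
The expected cost of the move is thus $O(m)$ times the expected drop of the
optimum. The number of moves is bounded, and the drops sum to at most $\OPT$ in
every execution. By linearity of expectation, the random moves have expected
total cost $O(m)\cdot\OPT=O(\log\log r)\cdot\OPT$.
\end{proof}

%=====================================================================
\end{document}
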